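\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{An elementary error analysis of truncated expansions\\ for the high-dimensional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reisinger and Wissmann bounded the maximum norm error that arises when the solution of a high-dimensional heat equation is replaced by a truncated expansion in solutions of low-dimensional equations. We prove their main theorem, with the same hypothesis and the same constant, by telescoping a product of two-point averages and applying Taylor's formula in one variable. No equation for the error and no comparison principle are needed. The argument applies at every order. It therefore also yields their second order theorem and the bound they conjectured for higher orders.
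\end{abstract}

\noindent
{\bf Key words}: heat equation; dimension-wise expansions; anchored ANOVA; error bounds

\section{Introduction}

The price of an option on many assets solves a parabolic PDE with one space variable per asset, and a full mesh for such a problem is out of reach. If the coefficients are constant in logarithmic coordinates, passing to principal components gives a heat equation with diffusivities $\lambda_1,\ldots,\lambda_N$. For strongly correlated assets, all but the first few of these are small.

The expansion method of Reisinger and Wittum \cite{RW07} takes advantage of this. It always retains the diffusion in the first $r$ directions, and corrects for the other directions one at a time or, in the version of order $m$, up to $m$ at a time. The result is a truncated anchored ANOVA decomposition in the sense of \cite{GH10,KSWW10}. Applications include interest rate derivatives \cite{RW15} and Bermudan and American basket options \cite{HS19,HS21}.

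Reisinger and Wissmann \cite{RW17} proved error bounds for $m=1$ and $m=2$ (their Theorems 5 and 14, in the numbering of the arXiv version; see also the thesis \cite{W}). Their Remark 17 states the case of general $m$ as a conjecture. For $m=1$, they derive an inhomogeneous PDE for the error, derive and differentiate further PDEs for the terms in its source, and apply a comparison principle twice. For $m=2$, a separate and longer calculation of the source is required. They also consider a Taylor expansion in $\lambda$, but observe that it leaves unmixed terms which stand in the way of the bound \cite[Section 4.1]{RW17}. We are not aware of a later simplification, or of a proof of the conjecture.

The tools we use instead are classical. Exchanging independent random variables one by one, and estimating each exchange by Taylor's formula, is Lindeberg's method \cite{L22}, which Trotter \cite{T59} wrote in terms of commuting contractions. Our remainder formula for general $m$ is a version of Bergstr\"om's identity for convolution powers \cite{B51}, with unequal factors; see \cite{R10} for expansions of this kind. In numerical integration, Rahman and Xu \cite{RX04,XR04} described the residual of a truncated anchored decomposition by a multivariate Taylor series, whose odd terms cancel by symmetry. We use the same cancellation, but in finite differences, so that no higher derivatives appear.

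By combining these tools, we
\begin{itemize}
\item prove the main theorem of \cite{RW17} in a few lines, starting from the heat kernel formula;
\item obtain the bound of every order by the same argument, which settles the conjecture.
\end{itemize}

Section \ref{sec:setup} defines the expansions and states the main theorem. Section \ref{sec:bounds} contains its proof, the extension to higher orders, and a check that the constant is optimal. Section \ref{sec:conclusion} comments on the scope of the argument.

\section{Set-up and main result}\label{sec:setup}

Let $C^b$ be the space of bounded continuous functions on $\R^N$. We write $\partial_k=\partial/\partial z_k$, $e_k$ for the $k$-th unit vector, and $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$. For $g\in C^b$ and $\lambda_1,\ldots,\lambda_N\ge0$, consider
\begin{equation}\label{eq:heat}
\frac{\partial u}{\partial t}=\sum_{k=1}^N\lambda_k\,\partial_k^2u\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=g .
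\end{equation}
We do not need the $\lambda_k$ to be ordered by size.

\begin{defi}
For $\nu\subseteq[N]$, let $u^\nu$ be the bounded solution of \eqref{eq:heat} with $\lambda_k$ replaced by $0$ for all $k\notin\nu$. In particular, $u=u^{[N]}$.
\end{defi}

As usual, and as in \cite{RW17}, this solution is the convolution of $g$ with the heat kernel in the diffusing variables, the other variables being parameters (see \cite[Section 2.3]{E}). That is, for fixed $t$,
\begin{equation}\label{eq:kernel}
u^\nu(z,t)=\E\Big[g\Big(z+\sum_{k\in\nu}Y_ke_k\Big)\Big],
\end{equation}
where $Y_1,\ldots,Y_N$ are independent centred normal variables with $\E[Y_k^2]=2\lambda_kt$ (so $Y_k=0$ if $\lambda_k=0$). This is the only fact about the heat equation that we use.

\begin{defi}
Let $0\le r\le N$, $m\ge0$ and $K=\{r+1,\ldots,N\}$. The truncated expansion of order $m$ and its error are
\begin{equation}\label{eq:urm}
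u_{r,m}=\sum_{\substack{A\subseteq K\\|A|\le m}}\ \sum_{\nu\subseteq A}(-1)^{|A|-|\nu|}\,u^{[r]\cup\nu},
\qquad \hat u_{r,m}=u-u_{r,m}.
\end{equation}
\end{defi}

This is the expansion of \cite[Section 2]{RW17}, indexed by sets in place of multi-indices in $\{0,1\}^N$.

\begin{ex}
The first order expansion is
\begin{equation}\label{eq:ur1}
u_{r,1}=u^{[r]}+\sum_{k=r+1}^N\big(u^{[r]\cup\{k\}}-u^{[r]}\big).
\end{equation}
\end{ex}

\begin{defi}
For $B=\{i_1<\dots<i_n\}\subseteq[N]$, put $\partial_B^2=\partial_{i_1}^2\cdots\partial_{i_n}^2$. The class $C^{2,n,mix}$ consists of all $g\in C^b$ such that $\partial_B^2g$ exists and belongs to $C^b$ whenever $|B|=n$.
\end{defi}

The derivatives are iterated classical partial derivatives (for weak derivatives, see Remark \ref{rem:weak}). The lower order derivatives formed along the way need not be bounded or continuous. The main theorem of Reisinger and Wissmann reads as follows.

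\begin{thm}[{\cite[Theorem 5]{RW17}}]\label{thm:first}
If $g\in C^{2,2,mix}$, then for all $t\in(0,T)$
\begin{equation}\label{eq:first}
\|\hat u_{r,1}(\cdot,t)\|_\infty\le t^2\sum_{r<i<k\le N}\lambda_i\lambda_k\,\big\|\partial_i^2\partial_k^2g\big\|_\infty .
\end{equation}
\end{thm}
\begin{proof}
The proof is given in Section \ref{subsec:first}.
\end{proof}

For non-smooth payoffs, one can exploit the smoothing in the first $r$ directions. In the next statement, $g$ need only be bounded and Borel measurable, with $u^\nu$ given by \eqref{eq:kernel}. The reduction is the one used in \cite{RW17}.

\begin{cor}[{\cite[Corollary 7]{RW17}}]\label{cor:G}
Fix $t$ and let $G=u^{[r]}(\cdot,t)$. If $G\in C^{2,2,mix}$, then \eqref{eq:first} holds with $G$ in place of $g$ on the right-hand side.
\end{cor}
\begin{proof}
Integrating first over $Y_1,\ldots,Y_r$ in \eqref{eq:kernel} gives $u^{[r]\cup\nu}(z,t)=\E[G(z+\sum_{k\in\nu}Y_ke_k)]$ for $\nu\subseteq K$. Hence the error at time $t$ does not change if we replace $g$ by $G$ and $\lambda_1,\ldots,\lambda_r$ by $0$. Apply Theorem \ref{thm:first} to this problem.
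\end{proof}

\section{Error bounds for first and higher order expansions}\label{sec:bounds}

The idea is to fix $Y=(Y_1,\ldots,Y_N)$, work with finite differences of step sizes $Y_k$, and take the expectation only at the end.

\subsection{Two-point averages}

For a fixed value of $Y$ and any function $f:\R^N\to\R$, set
\[
S_kf(z)=\frac{f(z+Y_ke_k)+f(z-Y_ke_k)}{2},\qquad \Delta_k=S_k-I,\qquad S_\nu=\prod_{k\in\nu}S_k,
\]
where an empty product is the identity $I$. These operators are finite linear combinations of translations, so they commute with each other and with partial derivatives. Since $S_\nu$ is an average, $\|S_\nu f\|_\infty\le\|f\|_\infty$.

\begin{lem}\label{lem:basic}
For every $\nu\subseteq[N]$, and every $f$ for which $\partial_k^2f$ exists and is bounded,
\begin{align}
u^\nu(z,t)&=\E[S_\nu g(z)],\label{eq:average}\\
\|\Delta_kf\|_\infty&\le\tfrac12Y_k^2\,\|\partial_k^2f\|_\infty.\label{eq:taylor}
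\end{align}
\end{lem}
\begin{proof}
The value $S_\nu g(z)$ is the mean of $g(z+\sum_{k\in\nu}\pm Y_ke_k)$ over all choices of signs. Changing signs preserves the law of $Y$, so each term has expectation \eqref{eq:kernel}. For \eqref{eq:taylor}, average the two Taylor formulae
$f(z\pm Y_ke_k)-f(z)=\pm Y_k\partial_kf(z)+\frac12Y_k^2\partial_k^2f(\zeta_\pm)$,
in which $\zeta_\pm$ are intermediate points.
\end{proof}

\subsection{The first order bound}\label{subsec:first}

\begin{proof}[Proof of Theorem \ref{thm:first}]
For $r\le n\le N$ we have the telescoping sum $S_{[n]}-S_{[r]}=\sum_{r<j\le n}S_{[j-1]}\Delta_j$. Using it with $n=N$ and then with $n=k-1$ gives
\[
S_{[N]}-S_{[r]}-\sum_{k=r+1}^NS_{[r]}\Delta_k
=\sum_{k=r+1}^N\big(S_{[k-1]}-S_{[r]}\big)\Delta_k
=\sum_{r<i<k\le N}S_{[i-1]}\Delta_k\Delta_i .
\]
Apply this to $g$ and take expectations. By \eqref{eq:ur1} and \eqref{eq:average},
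\[
\hat u_{r,1}(z,t)=\sum_{r<i<k\le N}\E\big[S_{[i-1]}\Delta_k\Delta_i\,g(z)\big].
\]
By \eqref{eq:taylor}, applied to $\partial_k^2g$ in direction $i$ and to $\Delta_ig$ in direction $k$,
\[
\big|S_{[i-1]}\Delta_k\Delta_i\,g(z)\big|\le\|\Delta_k\Delta_ig\|_\infty
\le\tfrac12Y_k^2\,\|\Delta_i\partial_k^2g\|_\infty
\le\tfrac14Y_i^2Y_k^2\,\|\partial_i^2\partial_k^2g\|_\infty .
\]
Since $\E[\frac14Y_i^2Y_k^2]=t^2\lambda_i\lambda_k$ by independence, \eqref{eq:first} follows.
\end{proof}

\subsection{Bounds of arbitrary order}\label{subsec:higher}

The case $m=2$ of the next result is \cite[Theorem 14]{RW17}, and the general case is the conjecture in \cite[Remark 17]{RW17}.

\begin{thm}\label{thm:all}
Let $m\ge0$ and $g\in C^{2,m+1,mix}$. Then for all $t\in(0,T)$
\begin{equation}\label{eq:all}
\|\hat u_{r,m}(\cdot,t)\|_\infty\le t^{m+1}\sum_{\substack{B\subseteq K\\|B|=m+1}}\Big(\prod_{k\in B}\lambda_k\Big)\,\big\|\partial_B^2g\big\|_\infty .
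\end{equation}
\end{thm}
\begin{proof}
Write $\Delta_A=\prod_{k\in A}\Delta_k$. Multiplying out, as is done for shifts of $\lambda$ in \cite[Section 2]{RW17}, we get
\[
\Delta_A=\sum_{\nu\subseteq A}(-1)^{|A|-|\nu|}S_\nu,\qquad S_{[N]}=S_{[r]}\sum_{A\subseteq K}\Delta_A .
\]
By \eqref{eq:urm} and \eqref{eq:average}, $\hat u_{r,m}(z,t)$ is therefore the sum of $\E[S_{[r]}\Delta_Ag(z)]$ over all $A\subseteq K$ with $|A|>m$.

Group these sets $A$ according to the set $B$ of their $m+1$ largest elements. For given $B$, the rest $C=A\setminus B$ runs through all subsets of $\{r+1,\ldots,\min B-1\}$, so that $S_{[r]}\sum_C\Delta_C=S_{[\min B-1]}$. Hence
\begin{equation}\label{eq:remainder}
\hat u_{r,m}(z,t)=\sum_{\substack{B\subseteq K\\|B|=m+1}}\E\big[S_{[\min B-1]}\,\Delta_B\,g(z)\big].
\end{equation}
Using \eqref{eq:taylor} once for each $k\in B$, as before, gives
\[
\big|S_{[\min B-1]}\Delta_B\,g(z)\big|\le\|\Delta_Bg\|_\infty\le\Big(\prod_{k\in B}\tfrac12Y_k^2\Big)\|\partial_B^2g\|_\infty .
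\]
By independence, the product has expectation $t^{m+1}\prod_{k\in B}\lambda_k$.
\end{proof}

\begin{rem}\label{rem:weak}
Only the derivatives that appear in \eqref{eq:all} were used, and the factors of $\partial_B^2$ may be taken in any fixed order. For $g\in C^b$, it is also enough that these derivatives exist as distributions and lie in $L^\infty$. Indeed, the mollifications $g_\varepsilon$ are smooth, satisfy $\|\partial_B^2g_\varepsilon\|_\infty\le\|\partial_B^2g\|_{L^\infty}$, and converge to $g$ pointwise and boundedly. By \eqref{eq:kernel}, the bound for $g_\varepsilon$ passes to the limit at each $z$.
\end{rem}

\begin{rem}
The proof of Corollary \ref{cor:G} does not depend on $m$. Thus \eqref{eq:all} also holds with $G$ in place of $g$ on the right-hand side, provided $G\in C^{2,m+1,mix}$.
\end{rem}

\subsection{Sharpness of the constant}

Asymptotic sharpness is shown in \cite[Section 4.3]{RW17} with a product of cosines. For such data, \eqref{eq:remainder} gives the error exactly. Let $g(z)=\prod_{k=1}^N\cos(\omega z_k)$ with $\omega>0$, and put $x_k=\omega^2\lambda_kt$. Then $S_kg=\cos(\omega Y_k)\,g$ and $\E[\cos(\omega Y_k)]=\e^{-x_k}$. Every term of \eqref{eq:remainder} is a non-negative multiple of $(-1)^{m+1}g(z)$, and $1-\e^{-x}\ge x\e^{-x}$ yields
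\[
\|\hat u_{r,m}(\cdot,t)\|_\infty
=\sum_{\substack{B\subseteq K\\|B|=m+1}}\ \prod_{j<\min B}\e^{-x_j}\prod_{k\in B}\big(1-\e^{-x_k}\big)
\ \ge\ \e^{-(x_1+\dots+x_N)}\sum_{\substack{B\subseteq K\\|B|=m+1}}\ \prod_{k\in B}x_k .
\]
The last sum is the right-hand side of \eqref{eq:all}, and the factor in front of it tends to $1$ as $\omega\to0$. So the constant $1$ in \eqref{eq:all} cannot be lowered for any fixed $t$ and $\lambda$, as long as at least $m+1$ of $\lambda_{r+1},\ldots,\lambda_N$ are positive. Otherwise the expansion is exact.

\section{Conclusion and outlook}\label{sec:conclusion}

The error of the expansion of order $m$ is a sum of averaged mixed second differences of the initial data, one for each set of $m+1$ directions in $K$. The first and second order bounds of \cite{RW17}, and the conjectured bounds of higher order, all follow by estimating these differences one direction at a time.

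For the upper bounds we used only that the $Y_k$ are independent and symmetric with variances $2\lambda_kt$. The same bounds therefore hold whenever \eqref{eq:kernel} does with such variables, for instance for independent symmetric L\'evy processes with these variances. The product structure is essential to the argument, however. We make no claim about general variable coefficients or early exercise, which were the motivation for the PDE-based approach of \cite{RW17}.

\end{document}
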